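\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Injective tests for uncountable Borel chromatic number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\Coana}{{\it\Pi}^{1}_{1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent{\footnotesize {\bf Abstract.} We compare the analytic graphs and digraphs of uncountable Borel chromatic number by injective Borel or continuous homomorphisms. We give an explicit basis, made of images of $\G_0$ under retractions of the Cantor space. We find in it continuum many pairwise incompatible minimal elements, so that there is no basis of size less than the continuum. We also show that no basis is an antichain. This answers questions of Kechris and Marks, and of Lecomte and Zelen\'y.}

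\section{Introduction.}

The subject of this paper is descriptive graph theory. Our references for classical and effective descriptive set theory are [K] and [Mo]. A {\it digraph} on a set $X$ is an irreflexive relation $A\subseteq X^2$, and a {\it graph} is a symmetric digraph. We put $s(A):=A\cup A^{-1}$. A {\it homomorphism} from $(X,A)$ into $(Y,B)$ is a map $h:X\to Y$ with $(h\times h)[A]\subseteq B$. A {\it countable coloring} is a homomorphism into $(\omega,\neq)$.

Let $\cD$ be the class of pairs $(X,A)$, where $X$ is Polish and $A$ is an analytic digraph on $X$ with no Borel countable coloring. Let $\cG$ be the class of graphs in $\cD$. We often omit the space $X$. Fix sequences $s_n\in 2^n$ such that $\{s_n\mid n\in\omega\}$ is {\it dense}, meaning that every finite binary sequence is extended by some $s_n$, and put
$$\G_0:=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega,\ \gamma\in 2^\omega\}.$$
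This digraph is a test for membership in $\cD$ (see [K-S-T], and Theorem 1.1 of [L-Z] for the formulation with digraphs).\bigskip

\noindent{\bf Theorem.} (Kechris, Solecki, Todor\v cevi\'c) {\it An analytic digraph $A$ on a Polish space $X$ is in $\cD$ if and only if there is a continuous homomorphism from $(2^\omega,\G_0)$ into $(X,A)$.}\bigskip

To exhibit a test as an actual subgraph, one needs an injective homomorphism. This leads to the following notions.\bigskip

\noindent{\bf Definition.} {\it We write $(X,A)\preceq_c(Y,B)$ (resp., $\preceq_B$) if there is an {\bf injective} continuous (resp., Borel) homomorphism from $(X,A)$ into $(Y,B)$. Fix one of these quasi-orders, and one of the classes $\cD$, $\cG$. A {\bf basis} is a subfamily such that each member of the class is above one of its elements. A member is {\bf minimal} if it is below every member which is below it. An {\bf antichain} is a family of pairwise incomparable members. Finally, two digraphs are {\bf compatible} if some member of $\cD$ is $\preceq_B$-below both.}\bigskip

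It is shown in [K-S-T] that $s(\G_0)$ is $\preceq_c$-below every acyclic or locally countable member of $\cG$, and conjectured that it is below every member of $\cG$. Lecomte disproved this in [Le2], and showed that no other graph can play this role. Kechris and Marks then asked the first two questions below ([K-Ma], Problem 3.39 in the numbering quoted in [L-Z]). Lecomte and Zelen\'y added the last two in [L-Z], where the questions are also raised for both quasi-orders and for digraphs.\smallskip

\noindent (1) Does $\cG$ have a $\preceq_B$-basis of size less than $2^{\aleph_0}$?

\noindent (2) If not, does it have a basis of size $2^{\aleph_0}$ made of ``reasonably simple'' graphs?

\noindent (3) Does $\cD$ have a basis which is an antichain?

\noindent (4) Does $\cD$ contain an antichain of size $2^{\aleph_0}$ made of minimal elements?\smallskip

The best results we know of are those of [L-Z]. There are three pairwise incomparable minimal digraphs $\G_0$, $\G_1$, $\G_1^{-1}$, and every basis is infinite. There are also antichains of size continuum, but these do not bound the size of a basis, since their elements may be compatible. For the stronger notion of a reduction, which preserves non-edges too, a perfect antichain of minimal sets is built in [Le2], and antichain bases are ruled out in [L-Mi]. Those examples do not settle the questions above, since a locally countable member of $\cD$ is always $\preceq_c$-above $\G_0$.

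We answer the four questions, for both classes and both quasi-orders. Let $T\subseteq 2^{<\omega}$ be a tree in which $t0\in T$ whenever $t\in T$. There is a natural retraction $\rho$ of $2^\omega$ onto the set $[T]$ of branches of $T$: copy the digits one at a time, writing $0$ whenever a $1$ would leave the tree. We call $T$ {\it admissible} if $\rho$ does not identify the ends of an edge of $\G_0$ at the digit where they differ (see Definition 2.1), and we then put $\G_T:=(\rho\times\rho)[\G_0]$. In Section 2 we prove the following.\bigskip

\noindent{\bf Theorem.} {\it Let $A$ be an analytic digraph on a Polish space $X$. The following are equivalent:\smallskip

\noindent (a) $A$ has no Borel countable coloring.\smallskip

\noindent (b) There is an admissible tree $T$ such that $([T],\G_T)\preceq_c(X,A)$.}\bigskip

Question (2) is informal, and this is the answer we propose. The admissible trees form a compact set, each $[T]$ is a Cantor space, and each $\G_T$ becomes closed when the diagonal is added. In Section 3 we show that the answer to (4) is positive, and that the answers to (1) and (3) are negative.\bigskip

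\noindent{\bf Theorem.} {\it There are digraphs $\M_\lambda$ of the form $\G_T$, for $\lambda\in(0,+\infty)$, such that, for $\preceq_c$ and for $\preceq_B$,\smallskip

\noindent (a) $\M_\lambda$ is minimal in $\cD$, and $s(\M_\lambda)$ is minimal in $\cG$,\smallskip

\noindent (b) $s(\M_\lambda)$ and $s(\M_\mu)$ are incompatible if $\lambda\neq\mu$.\smallskip

\noindent In particular, every basis of $\cD$ or of $\cG$ has size at least $2^{\aleph_0}$.}\bigskip

\noindent{\bf Theorem.} {\it There is $\mathbb{H}\in\cD$ such that, for $\preceq_c$ and for $\preceq_B$, no minimal member of $\cD$ is below $\mathbb{H}$, and no minimal member of $\cG$ is below $s(\mathbb{H})$. In particular, neither class has an antichain basis.}\bigskip

The method comes from [Le1]. There, reductions are obtained from Cantor schemes built along finite acyclic graphs (Theorems 2.6 and 2.12). Injectivity is obstructed by continuous open maps $h_n$ which tend to the identity and satisfy $h_p\circ h_n=h_p$ for $p<n$ (Lemma 2.15 and Theorem 2.16). This identity forces two nearby copies of a finite configuration to share a point. It also underlies [Le2] and the digraph $\G_1$, and it is suggested in [L-Z] that other identities of this kind might answer (4).

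We build the Cantor scheme along finite graphs which record the shared points, and we make the two copies share as many points as possible. We then replace the $h_n$ with maps which move information along a linear order and erase it when it falls below a threshold. For these maps, the set of shared points can be computed from the order alone, inside any subgraph which belongs to $\cD$. Minimality and incompatibility both follow from this computation.

The $\Ana$ set $Y$ used in the proof of Theorem 2.5 comes from [K-S-T]. Working with sets of homomorphisms defined on finite graphs is also a feature of the proofs of the $\G_0$ dichotomy by Miller [Mi] and by Bernshteyn (see [MW]).\bigskip

\noindent{\bf Questions.} (a) Can one describe all the minimal members of $\cD$?\smallskip

\noindent (b) Is $s(\G_0)$ below every member of $\cG$ with no cycle of length four?

\section{A basis of injective tests.}

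\noindent{\bf (A) The tests.}\bigskip

\noindent{\bf Notation.} From now on, a {\it tree} is a nonempty set $T\subseteq 2^{<\omega}$, closed under initial segments, such that $t0\in T$ for each $t\in T$. We put
$$T_n:=T\cap 2^n,\qquad U_n:=\{t\in T_n\mid t1\in T\}.$$
We define $\rho:2^{<\omega}\to T$ by $\rho(\emptyset):=\emptyset$ and
$$\rho(t\varepsilon):=\begin{cases}\rho(t)\varepsilon&\text{if }\rho(t)\varepsilon\in T,\\ \rho(t)0&\text{otherwise.}\end{cases}$$
The map $\rho$ preserves lengths and extensions, fixes the elements of $T$, and satisfies $\rho(tw)=\rho(\rho(t)w)$. It induces a continuous retraction $\rho:2^\omega\to[T]$. We put $r_n:=\rho(s_n)\in T_n$.

\begin{defi} A tree $T$ is {\bf admissible} if $r_n\in U_n$ for each $n$. In this case,\smallskip

\noindent (a) $\G_T$ is the digraph on $[T]$ whose edges are the pairs $\big(\rho(s_k0\gamma),\rho(s_k1\gamma)\big)$, for $k\in\omega$ and $\gamma\in 2^\omega$,\smallskip

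\noindent (b) $\Gamma_n$ is the digraph on $T_n$ whose edges are the pairs $\big(\rho(s_k0w),\rho(s_k1w)\big)$, for $k<n$ and $w\in 2^{n-k-1}$.\smallskip

\noindent In both cases, $k$ is called the {\bf type} of the edge.\end{defi}

The two ends of an edge of type $k$ extend $r_k0$ and $r_k1$ respectively, so an edge determines its type, and its reverse is not an edge. A {\it walk} in $\Gamma_n$ is a sequence $(v_0,\dots,v_l)$ in which any two consecutive terms form an edge, in one direction or the other. A set is {\it connected} if any two of its points are joined by a walk inside it. We say that an admissible tree is {\it good} if $U_n$ is connected in $\Gamma_n$ for each $n$.

The following facts are immediate from $\rho(tw)=\rho(\rho(t)w)$.\smallskip

\noindent (F1) The edges of $\Gamma_{n+1}$ are $(r_n0,r_n1)$, of type $n$, and the pairs $\big(\rho(v\varepsilon),\rho(w\varepsilon)\big)$, of type $k$, where $\varepsilon\in 2$ and $(v,w)$ is an edge of $\Gamma_n$ of type $k$. By induction, $T_n$ is connected in $\Gamma_n$.\smallskip

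\noindent (F2) If $(\alpha,\beta)\in\G_T$ has type $k<n$, then $(\alpha\res n,\beta\res n)$ is an edge of $\Gamma_n$ of type $k$. If $(v,w)$ is an edge of $\Gamma_n$ of type $k$ and $\gamma\in 2^\omega$, then $\big(\rho(v\gamma),\rho(w\gamma)\big)$ is an edge of $\G_T$ of type $k$.\smallskip

Thus $\Gamma_{n+1}$ consists of two copies of $\Gamma_n$, glued along $T_n\setminus U_n$ and joined by one new edge. The sets $U_k$, for $k<n$, determine $T_n$, $r_n$ and $\Gamma_n$. So an admissible tree can be built by choosing successively sets $U_n$ with $r_n\in U_n\subseteq T_n$.

The next lemma is the usual category argument (compare Lemma 2.1 of [L-Z]).

\begin{lem} Let $X$ be a nonempty Polish space, and $(f_m)$ be a countable family of continuous open maps without fixed points, from open subsets of $X$ into $X$. Assume that for each nonempty open set $O$ there is $m$ with $O\cap f_m^{-1}(O)\neq\emptyset$. Then $\bigcup_m\mbox{\rm Gr}(f_m)\in\cD$.\end{lem}

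\pf Given a Borel countable coloring, some color class $C$ is comeager in a nonempty open set $O$. Choose $m$ for $O$. As $f_m$ is continuous and open, $f_m^{-1}(O\setminus C)$ is meager. So $C\cap f_m^{-1}(C)$ is comeager in the nonempty open set $O\cap f_m^{-1}(O)$, and $C$ contains both ends of an edge.\eop

\begin{lem} Let $T$ be admissible. Then $[T]$ is homeomorphic to $2^\omega$, and the union of $\G_T$ and the diagonal is closed. If $I\subseteq\omega$ and $\{s_k\mid k\in I\}$ is dense, then the set $\G_T^I$ of edges with type in $I$ is in $\cD$.\end{lem}

\pf If $t\in T$ and $s_n$ extends $t$, then $r_n\in U_n$ extends $t$. So $[T]$ is a nonempty perfect compact subset of $2^\omega$. The edges of type $k$ form a compact set, and their ends agree below $k$, which gives the second assertion. Finally, $\{(s_k0\gamma,s_k1\gamma)\mid k\in I,\ \gamma\in 2^\omega\}$ is in $\cD$ by Lemma 2.2, and $\rho$ is a continuous homomorphism from this digraph into $\G_T^I$.\eop

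\noindent{\bf (B) The basic construction.}\bigskip

The construction gives more than the first theorem of the introduction. Section 3 will use the goodness of the tree, as well as the following property.

\begin{defi} Let $T$ be admissible, $S$ be a countable discrete set, and $M=(m_k)$ be a sequence of natural numbers. An injection $g:[T]\to S^\omega$ is {\bf $M$-regular} if, for each $k$,\smallskip

\noindent (a) if $(\alpha,\beta)\in\G_T$ has type $k$, then $m_k$ is the first coordinate at which $g(\alpha)$ and $g(\beta)$ differ,\smallskip

\noindent (b) if $\alpha\res(k+1)=\beta\res(k+1)$, then $g(\alpha)\res(m_k+1)=g(\beta)\res(m_k+1)$.\end{defi}

Applying (b) to the ends of an edge of type $k+1$, we see that $M$ is then strictly increasing.

\begin{thm} Let $(X,A)\in\cD$, and let $\cal U$ be a finite set of Borel injections from $X$ into spaces of the form $S^\omega$, with $S$ countable and discrete. Then there are a good tree $T$ and an injective continuous homomorphism $h$ from $([T],\G_T)$ into $(X,A)$ such that, for each $u\in\cal U$, the map $u\circ h$ is $M^u$-regular for some sequence $M^u$.\end{thm}

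\pf Refining the Polish topology of $X$, we may assume that the maps in $\cal U$ are continuous. We fix a compatible complete metric. The image of $\G_0$ under a continuous homomorphism into $A$ is in $\cD$. Replacing $A$ with this image, we may assume that $A=\bigcup_j K_j$, where the $K_j$ are compact. Working relative to a parameter, we may also assume that $X$ is recursively presented and that the sequence $(K_j)$ is $\Borel$. Put
$$Y:=X\setminus\bigcup\{D\in\Borel(X)\mid A\cap D^2=\emptyset\}.$$
By the $\Coana$ coding of the $\Borel$ sets, $Y$ is $\Ana$. It is nonempty, since otherwise $A$ would have a Borel countable coloring. By two applications of the separation theorem, any $\Ana$ set containing no edge is contained in a $\Borel$ set containing no edge. Hence
$$A\cap E^2\neq\emptyset\ \text{ for each nonempty $\Ana$ set }E\subseteq Y.\eqno(*)$$

\noindent$\bullet$ We define by induction the sets $U_n$, and thus the tree $T$, together with natural numbers $j_n$ and $m^u_n$ (for $u\in\cal U$) and open sets $O_t$ (for $t\in T$). We take $O_\emptyset:=X$, and the other $O_t$ are basic open sets. The requirements are as follows.\smallskip

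\noindent (i) $r_n\in U_n$, and $U_n$ is connected in $\Gamma_n$.\smallskip

\noindent (ii) If $t\varepsilon\in T$, then $\overline{O_{t\varepsilon}}\subseteq O_t$ and $O_{t\varepsilon}$ has diameter at most $2^{-|t|}$. If $t1\in T$, then $O_{t0}\cap O_{t1}=\emptyset$.\smallskip

\noindent (iii) For $u\in\cal U$, the map $x\mapsto u(x)\res(m^u_n+1)$ is constant on each $O_t$ with $t\in T_{n+1}$, and its values on $O_{r_n0}$ and $O_{r_n1}$ first differ at $m^u_n$.\smallskip

\noindent (iv) The set $C_n$ is nonempty, where $C_n$ consists of the maps $\varphi:T_n\to Y$ such that $\varphi(t)\in O_t$ for each $t\in T_n$, and $\big(\varphi(v),\varphi(w)\big)\in K_{j_k}$ for each $k<n$ and each edge $(v,w)$ of $\Gamma_n$ of type $k$.\bigskip

\noindent$\bullet$ We first check that these requirements suffice. By (i), $T$ is good. By (ii), the formula $\{h(\alpha)\}=\bigcap_nO_{\alpha\upharpoonright n}$ defines a continuous injection $h:[T]\to X$. Let $(\alpha,\beta)\in\G_T$ have type $k$. By (F2) and (iv), $K_{j_k}$ meets $O_{\alpha\upharpoonright n}\times O_{\beta\upharpoonright n}$ for each $n>k$. As $K_{j_k}$ is closed, it contains $\big(h(\alpha),h(\beta)\big)$. So $h$ is a homomorphism. By (iii), $u\circ h$ is $(m^u_k)_k$-regular.\bigskip

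\noindent$\bullet$ We now carry out the induction. The set $C_0$ is nonempty because $Y$ is. Suppose that $T_n$ and $C_n\neq\emptyset$ have been obtained. The set $\{\varphi(r_n)\mid\varphi\in C_n\}$ is a nonempty $\Ana$ subset of $Y$. By $(*)$, there are $\varphi_0,\varphi_1\in C_n$ and $j_n$ with
$$\big(\varphi_0(r_n),\varphi_1(r_n)\big)\in K_{j_n}.$$
In particular $\varphi_0(r_n)\neq\varphi_1(r_n)$. Let $U_n$ be the connected component of $r_n$ in the set $\{t\in T_n\mid\varphi_0(t)\neq\varphi_1(t)\}$. This gives (i), and defines $T_{n+1}$. Define $\varphi:T_{n+1}\to Y$ by $\varphi(t0):=\varphi_0(t)$ for $t\in T_n$, and $\varphi(t1):=\varphi_1(t)$ for $t\in U_n$.

We check that $\varphi$ sends each edge of $\Gamma_{n+1}$ of type $k$ into $K_{j_k}$. This is clear for $(r_n0,r_n1)$. Let $(v,w)$ be an edge of $\Gamma_n$ of type $k$. The edge $(v0,w0)$ is sent to $\big(\varphi_0(v),\varphi_0(w)\big)\in K_{j_k}$. By (F1), it remains to consider $\big(\rho(v1),\rho(w1)\big)$.\smallskip

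\noindent{\bf Case 1.} $v,w\notin U_n$. Then this edge is $(v0,w0)$.\smallskip

\noindent{\bf Case 2.} $v$ or $w$ is in $U_n$. The maps $\varphi_0$ and $\varphi_1$ agree at any neighbor of $U_n$ lying outside $U_n$. So $\varphi(\rho(t1))=\varphi_1(t)$ for both $t=v$ and $t=w$, and the edge is sent to $\big(\varphi_1(v),\varphi_1(w)\big)\in K_{j_k}$.\smallskip

Let $m^u_n$ be the first coordinate at which $u(\varphi(r_n0))$ and $u(\varphi(r_n1))$ differ. Note that $\varphi(t\varepsilon)\in O_t$ if $t\varepsilon\in T_{n+1}$, and that $\varphi(t0)\neq\varphi(t1)$ if $t\in U_n$. So small enough basic neighborhoods $O_{t\varepsilon}$ of the points $\varphi(t\varepsilon)$ satisfy (ii) and (iii). Then $\varphi\in C_{n+1}$, which gives (iv).\eop

\begin{thm} An analytic digraph $A$ on a Polish space $X$ is in $\cD$ if and only if $([T],\G_T)\preceq_c(X,A)$ for some admissible tree $T$. So the $\G_T$ form a basis of $\cD$, and the $s(\G_T)$ form a basis of $\cG$, for $\preceq_c$ and for $\preceq_B$.\end{thm}

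\pf Apply Lemma 2.3, and Theorem 2.5 with ${\cal U}=\emptyset$. A homomorphism from $\G_T$ into a graph is also a homomorphism from $s(\G_T)$.\eop

\section{Minimal tests and the size of a basis.}

\noindent{\bf (A) Ordered situations.}\bigskip

We now introduce digraphs in which the tree given by Theorem 2.5 can be computed.

\begin{defi} We say that $\theta=\big(Q,0,(\theta_m),(b_m)\big)$ is an {\bf ordered situation} if\smallskip

\noindent (a) $Q$ is a countable linear order, and $0\in Q$,\smallskip

\noindent (b) $\theta_m$ is an increasing bijection of $Q$ with $\theta_m(0)\leq 0$, for each $m\in\omega$,\smallskip

\noindent (c) $b_m\in Q$, $b_m>0$, and $\theta_m(p)=p$ for each $p\geq b_m$.\end{defi}

\noindent{\bf Notation.} Let $P:=\{p\in Q\mid p>0\}$, and let $S$ be the set of finite subsets of $P$, with the discrete topology. We define $f_m:S^\omega\to S^\omega$ by
$$f_m(x)(i):=\begin{cases}x(i)&\text{if }i<m,\\ x(m)\,\triangle\,\{b_m\}&\text{if }i=m,\\ \theta_m[x(i)]\cap P&\text{if }i>m.\end{cases}$$
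Note that $x$ and $f_m(x)$ first differ at $m$. For $I\subseteq\omega$, we put $\A^I_\theta:=\bigcup_{m\in I}\mbox{Gr}(f_m)$, and $\A_\theta:=\A_\theta^\omega$.

By (b), $\theta_m^{-1}[P]\subseteq P$. So $f_m$ acts on each coordinate by a surjection of $S$, and is therefore continuous and open. It maps into itself each basic open set depending on the first $m$ coordinates. By Lemma 2.2, $\A^I_\theta\in\cD$ for each infinite $I$.

For $x,y\in S^\omega$, put
$$Z(x,y):=\bigcup_{i\in\omega}\big(x(i)\,\triangle\,y(i)\big).$$
This subset of $P$ is empty exactly when $x=y$. We write $\delta(x,y)=p$ to say that $p$ is the greatest element of $Z(x,y)$.

\begin{lem} (1) $\delta\big(x,f_m(x)\big)=b_m$.\smallskip

\noindent (2) Assume that $x\res(m+1)=y\res(m+1)$.\smallskip

(a) If $\delta(x,y)=p$ and $\theta_m(p)>0$, then $\delta\big(f_m(x),f_m(y)\big)=\theta_m(p)$.\smallskip

(b) If $\delta(x,y)=p$ and $\theta_m(p)\leq 0$, then $f_m(x)=f_m(y)$.\smallskip

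(c) If $\delta\big(f_m(x),f_m(y)\big)=p$, then $\delta(x,y)=\theta_m^{-1}(p)$.\end{lem}

\pf (1) Coordinate $m$ contributes $b_m$. The coordinates $i>m$ contribute only points below $b_m$, since $\theta_m$ is a bijection fixing each $p\geq b_m$.\smallskip

\noindent (2) Only the coordinates $i>m$ contribute to $Z(x,y)$ and to $Z\big(f_m(x),f_m(y)\big)$. As $\theta_m$ is injective,
$$Z\big(f_m(x),f_m(y)\big)=\theta_m[Z(x,y)]\cap P.$$
The three assertions follow, since $\theta_m$ is increasing and $P$ is closed upwards.\eop

In particular, for $m<n$, the identity $f_m\circ f_n=f_m$ used in [Le1] holds exactly when $\theta_m(b_n)\leq 0$. We will use situations in which the point $b_n$ is erased only after a long walk.\bigskip

\noindent{\bf Notation.} Let $T$ be admissible. A {\it rooted walk} is a walk $(v_0,\dots,v_l)$ in some $\Gamma_n$ with $v_0=r_n$. Its {\it word} is $k_1^{e_1}\cdots k_l^{e_l}$, where $k_i$ is the type of the $i$-th edge used, and $e_i$ is $+$ if this edge is $(v_{i-1},v_i)$, and $-$ if it is $(v_i,v_{i-1})$.

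Given an ordered situation $\theta$ and a strictly increasing sequence $M=(m_k)$, the {\it trajectory} of this walk is defined by
$$p_0:=b_{m_n},\qquad p_i:=\begin{cases}\theta_{m_{k_i}}(p_{i-1})&\text{if }e_i=+,\\ \theta_{m_{k_i}}^{-1}(p_{i-1})&\text{if }e_i=-.\end{cases}$$
The walk {\it survives} for $(\theta,M)$ if $p_i>0$ for each $i\leq l$. It {\it dies} for $(\theta,M)$ if $p_i>0$ for each $i<l$ and $p_l\leq 0$. So a rooted walk which does not survive has an initial part which dies.

We define an admissible tree $T(\theta,M)$ by induction on its levels: $U_n$ is the set of last vertices of the rooted walks in $\Gamma_n$ which survive for $(\theta,M)$.

\begin{lem} Let $T$ be a good tree, $\theta$ be an ordered situation, and $g$ be an $M$-regular injective homomorphism from $\G_T$ into $\A_\theta$.\smallskip

\noindent (a) The last vertex of a rooted walk in $\Gamma_n$ is in $U_n$ if the walk survives for $(\theta,M)$, and is not in $U_n$ if the walk dies for $(\theta,M)$.\smallskip

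\noindent (b) $T=T(\theta,M)$.\smallskip

\noindent (c) If there is also an $M'$-regular injective homomorphism $g'$ from $\G_T$ into $\A_{\theta'}^{-1}$, for some $\theta'$ and $M'$, then $U_n=T_n$ for each $n$.\end{lem}

\pf Fix $n$. For $v\in T_n$ and $\varepsilon\in 2$, put $x_v^\varepsilon:=g\big(\rho(v\varepsilon 0^\infty)\big)$. As $g$ is injective,
$$v\in U_n\ \Leftrightarrow\ x^0_v\neq x^1_v.$$
An edge of type $k$ of $\G_T$ is sent by $g$ into $\mbox{Gr}(f_{m_k})$, by Definition 2.4.(a). In particular, $x^1_{r_n}=f_{m_n}(x^0_{r_n})$. Moreover, if $(v,w)$ is an edge of $\Gamma_n$ of type $k$, then (F2) and Definition 2.4.(b) give
$$x^0_w=f_{m_k}(x^0_v),\qquad x^1_w=f_{m_k}(x^1_v),\qquad x^0_v\res(m_k+1)=x^1_v\res(m_k+1).\eqno(**)$$

\noindent (a) Let $(v_i)$ be a rooted walk with trajectory $(p_i)$. By Lemma 3.2.(1), $\delta(x^0_{v_0},x^1_{v_0})=p_0$. By $(**)$ and Lemma 3.2.(2), we get inductively $\delta(x^0_{v_i},x^1_{v_i})=p_i$ as long as $p_0,\dots,p_i$ are positive. This settles the case of a surviving walk. If the walk dies, its last step has sign $+$, since $\theta_m^{-1}[P]\subseteq P$ for each $m$. Lemma 3.2.(2).(b) then gives $x^0_{v_l}=x^1_{v_l}$.\smallskip

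\noindent (b) By (a), the last vertices of the surviving walks are in $U_n$. Conversely, as $T$ is good, any $v\in U_n$ is the last vertex of a rooted walk staying in $U_n$. By (a), no initial part of this walk dies, so it survives. Thus $T$ and $T(\theta,M)$ satisfy the same inductive definition.\smallskip

\noindent (c) Let $(v,w)$ be an edge of $\Gamma_n$. By $(**)$, $v\notin U_n$ implies $w\notin U_n$. For $g'$, the two points attached to $v$ are the images of the two points attached to $w$ under one and the same map. So $w\notin U_n$ implies $v\notin U_n$. As $T_n$ is connected and $r_n\in U_n$, we get $U_n=T_n$.\eop

To exploit this lemma, we need a supply of rooted walks.

\begin{lem} Let $T$ be admissible and $k\in\omega$. Let $W$ be a finite word in the letters $k^+,k^-,*^+,*^-$, in which the occurrences of $k$ alternate in sign, beginning with $+$. Then some $\Gamma_n$, with $n>k$, contains a rooted walk whose word is obtained from $W$ by replacing the successive stars with types $j_1<j_2<\cdots$, all strictly between $k$ and $n$.\end{lem}

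\pf The map $\rho$ sends the rooted walks of the tree $2^{<\omega}$ to rooted walks of $T$ with the same words. So we may assume that $T=2^{<\omega}$. In this case, appending a common suffix to the vertices of a walk gives a walk with the same word.

We first realize the successive initial parts of $W$ by walks, not necessarily rooted, in digraphs $\Gamma_l$ with $l>k$. We start with the single vertex $s_k0$. At each stage the last vertex $v$ will extend $s_k0$ or $s_k1$, according as the number of letters $k$ already read is even or odd. If the next letter is $k^\pm$, we change coordinate $k$ of $v$, and this step has the required sign. If it is $*^+$ (resp., $*^-$), we choose $j\geq l$ such that $s_j$ extends $v$. We append a common suffix so that $v$ becomes $s_j0$ (resp., $s_j1$), and we cross the edge of type $j$ in $\Gamma_{j+1}$.

When $W$ has been read, we choose $n$ such that $s_n$ extends the first vertex, and append the corresponding suffix to the whole walk.\eop

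We say that an ordered situation $\theta$ is {\it active} if, for each admissible $T$ and each strictly increasing $M$, some rooted walk dies for $(\theta,M)$.

\begin{thm} Let $\theta,\theta'$ be ordered situations, with $\theta$ active, and let $I,J\subseteq\omega$. Assume that $s(\A^I_\theta)$ and $s(\A^J_{\theta'})$ are compatible. Then there are an admissible tree $T$ and strictly increasing sequences $M\in I^\omega$, $M'\in J^\omega$ such that the same rooted walks survive for $(\theta,M)$ and for $(\theta',M')$.\end{thm}

\pf Let $(X,A)\in\cD$ be $\preceq_B$-below the two graphs, with witnesses $u$ and $u'$. We split $A$ into four analytic digraphs, according as $u$ sends an edge into $\A_\theta^I$ or into its inverse, and similarly for $u'$. A finite union of digraphs with Borel countable colorings has such a coloring, so one of the four is in $\cD$. Replacing $A$ with this digraph or with its inverse, we may assume that $u$ is a homomorphism into $\A^I_\theta$, and that $u'$ is a homomorphism into $\A^J_{\theta'}$ or into $(\A^J_{\theta'})^{-1}$.

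Theorem 2.5, applied with ${\cal U}=\{u,u'\}$, gives a good tree $T$ and $h$ such that $u\circ h$ is $M$-regular and $u'\circ h$ is $M'$-regular. By Definition 2.4.(a), $M\in I^\omega$ and $M'\in J^\omega$. As $\theta$ is active, Lemma 3.3.(a) gives $n$ with $U_n\neq T_n$. By Lemma 3.3.(c), $u'$ is therefore a homomorphism into $\A^J_{\theta'}$.

Suppose that a rooted walk in some $\Gamma_n$ survives for one of the pairs $(\theta,M)$, $(\theta',M')$ and not for the other. Then one of its initial parts survives for the former and dies for the latter. By Lemma 3.3.(a), the last vertex of this part is both in $U_n$ and outside $U_n$, a contradiction.\eop

\noindent{\bf (B) The existence of continuum many minimal tests.}\bigskip

For minimality, we want $T(\theta,M)$ to be independent of $M$. We achieve this by defining $\theta_m$ from the $m$-th term of a sequence of order indiscernibles, namely successive infinitesimals.\bigskip

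\noindent{\bf Notation.} Fix a real number $\lambda>0$, and let $K:=\mathbb{Q}(\lambda)\subseteq\mathbb{R}$. Let $Q$ be the countable field $K(\eta_0,\eta_1,\dots)$ of rational functions, ordered so that $\eta_m$ is positive and smaller than each positive element of $K(\eta_0,\dots,\eta_{m-1})$. Explicitly, a nonzero polynomial has the sign of the coefficient of its dominant monomial. Of two monomials, the dominant one has the smaller exponent at the largest index where their exponents differ.

Let $\tau:Q\to Q$ be the function which vanishes outside $(2,5)$, is affine on each of $[2,3]$, $[3,4]$ and $[4,5]$, and satisfies $\tau(3)=1$ and $\tau(4)=\lambda$. We put $b_m:=5+\eta_m$ and
$$\theta_m(p):=\begin{cases}p-1+\eta_m\tau(p)&\text{if }p\leq 5,\\ 4+(p-5)(1+\eta_m)/\eta_m&\text{if }5\leq p\leq b_m,\\ p&\text{if }p\geq b_m.\end{cases}$$
The pieces agree at their common endpoints and have positive slopes, so $\theta_m$ is an increasing bijection of $Q$. Also $\theta_m(0)=-1$. We obtain an ordered situation, denoted by $\theta^\lambda$.

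\begin{lem} (a) Whether a rooted walk survives for $(\theta^\lambda,M)$ does not depend on $M$, and neither does the tree $T(\theta^\lambda,M)$.\smallskip

\noindent (b) Let $T$ be admissible, and $c,d$ be positive integers. There is a rooted walk which, for all $\lambda>0$ and all $M$, survives for $(\theta^\lambda,M)$ if $\lambda<c/d$, and dies for $(\theta^\lambda,M)$ if $\lambda>c/d$. In particular, each $\theta^\lambda$ is active.\end{lem}

\pf (a) Let $\iota:Q\to Q$ be the field embedding over $K$ with $\iota(\eta_k)=\eta_{m_k}$. It preserves the order, since $M$ is strictly increasing. Hence $\iota(b_n)=b_{m_n}$ and $\iota\circ\theta_k=\theta_{m_k}\circ\iota$. So $\iota$ sends the trajectory of a walk for the sequence $(0,1,2,\dots)$ to its trajectory for $M$, and preserves signs. The assertion about the tree follows by induction on the levels.\smallskip

\noindent (b) By the proof of (a), we may assume that $m_k=k$. We apply Lemma 3.4, with $k=0$, to the word
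$$W:=*^+*^+*^+\ (*^-\,0^+*^+0^-)^c\ (0^+*^-*^-\,0^-*^+*^+)^d\ *^+*^+.$$
This gives a rooted walk in some $\Gamma_n$, which does not depend on $\lambda$. We compute its trajectory.\smallskip

\noindent$\bullet$ For an integer $i$ and $a\in K$, say that $p\in Q$ is {\it in state} $\langle i,a\rangle$ if $|p-i-a\eta_0|<\eta_0/N$ for each positive integer $N$. Let $1\leq i\leq 4$. The function $\tau$ is bounded and Lipschitz, with constants in $K$, and $\eta_j/\eta_0$ is infinitesimal if $j\geq 1$. So the formula $\theta_m(p)=p-1+\eta_m\tau(p)$ gives the transitions
$$\langle i,a\rangle\xrightarrow{\ *^+\ }\langle i-1,a\rangle,\qquad\langle i,a\rangle\xrightarrow{\ 0^+\ }\langle i-1,a+\tau(i)\rangle.$$
If $\theta_m(p)$ is infinitely close to $i-1$, then $p<5$, and the same formula shows that $p$ is infinitely close to $i$. So we also have
$$\langle i-1,a\rangle\xrightarrow{\ *^-\ }\langle i,a\rangle,\qquad\langle i-1,a\rangle\xrightarrow{\ 0^-\ }\langle i,a-\tau(i)\rangle.$$

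\noindent$\bullet$ The first step has a type $j$ with $1\leq j<n$. It sends $b_n$ to $4+\eta_n(1+\eta_j)/\eta_j$, which is in state $\langle 4,0\rangle$. The next two steps lead to $\langle 2,0\rangle$. As $\tau(2)=0$, the first block acts by
$$\langle 2,a\rangle\to\langle 3,a\rangle\to\langle 2,a+1\rangle\to\langle 1,a+1\rangle\to\langle 2,a+1\rangle,$$
and the second one acts by
$$\langle 2,a\rangle\to\langle 1,a\rangle\to\langle 2,a\rangle\to\langle 3,a\rangle\to\langle 4,a-\lambda\rangle\to\langle 3,a-\lambda\rangle\to\langle 2,a-\lambda\rangle.$$
The last two steps lead to $\langle 1,c-d\lambda\rangle$, and then to $\langle 0,c-d\lambda\rangle$. So all the points of the trajectory before the last one are positive. If $c-d\lambda\neq 0$, then the last one has the sign of $c-d\lambda$.\eop

We write $T^\lambda$ for the common value of the trees $T(\theta^\lambda,M)$, and we put $\M_\lambda:=\G_{T^\lambda}$. By Lemma 2.3, $\M_\lambda\in\cD$.

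\begin{thm} Let $\lambda,\mu>0$.\smallskip

\noindent (a) If $(X,A)\in\cD$ and $(X,A)\preceq_B\M_\lambda$, then $\M_\lambda\preceq_c(X,A)$. If $(X,B)\in\cG$ and $(X,B)\preceq_Bs(\M_\lambda)$, then $s(\M_\lambda)\preceq_c(X,B)$.\smallskip

\noindent (b) If $\lambda\neq\mu$, then $s(\M_\lambda)$ and $s(\M_\mu)$ are incompatible, and so are $\M_\lambda$ and $\M_\mu$.\smallskip

\noindent (c) Every basis of $\cD$ or of $\cG$, for $\preceq_c$ or for $\preceq_B$, has size at least $2^{\aleph_0}$.\end{thm}

\pf (a) Let $(X,A)\in\cD$ be $\preceq_B$-below $\A_{\theta^\lambda}$, with witness $u$. Theorem 2.5, applied with ${\cal U}=\{u\}$, gives a good tree $T$ and a witness $h$ for $\G_T\preceq_c(X,A)$ such that $u\circ h$ is $M$-regular for some $M$. By Lemma 3.3.(b), $T=T(\theta^\lambda,M)=T^\lambda$. So $\M_\lambda$ is $\preceq_c$-below each member of $\cD$ which is $\preceq_B$-below $\A_{\theta^\lambda}$. In particular,
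$$\M_\lambda\preceq_c\A_{\theta^\lambda},$$
and the first assertion follows by transitivity.

Now let $u$ witness $(X,B)\preceq_Bs(\M_\lambda)$, and put $A:=B\cap(u\times u)^{-1}(\M_\lambda)$. As $B$ is symmetric, $B=s(A)$, so that $A\in\cD$. Thus $\M_\lambda\preceq_c(X,A)$, and $s(\M_\lambda)\preceq_c(X,B)$.\smallskip

\noindent (b) We may assume that $\lambda<\mu$. If $s(\M_\lambda)$ and $s(\M_\mu)$ are compatible, then so are $s(\A_{\theta^\lambda})$ and $s(\A_{\theta^\mu})$. Let $T,M,M'$ be given by Theorem 3.5, and choose $c,d$ with $\lambda<c/d<\mu$. The walk of Lemma 3.6.(b) survives for $(\theta^\lambda,M)$ and dies for $(\theta^\mu,M')$, a contradiction. A digraph below $\M_\lambda$ and $\M_\mu$ is also below their symmetrizations, which gives the last assertion.\smallskip

\noindent (c) A basis has an element below each $s(\M_\lambda)$. By (b), these elements are pairwise distinct.\eop

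\noindent{\bf (C) The impossibility of an antichain basis.}\bigskip

We now go to the opposite extreme, with a situation in which the surviving walks determine $M$. As in the definition of the Schreier family, the allowed length of a word will be dictated by its first letter.\bigskip

\noindent{\bf Notation.} We take $Q:=\mathbb{Q}$, $q_l:=1-2^{-l}$ for $l\geq -1$, and $b_m:=1+2^{-m}$. Let $\theta_m$ be the increasing bijection of $\mathbb{Q}$ such that\smallskip

\noindent - $\theta_m(p)=2p-1$ if $p\leq q_{m+1}$,

\noindent - $\theta_m$ maps $[q_{m+1},b_{m+1}]$ affinely onto $[q_m,q_{m+1}]$,

\noindent - $\theta_m$ maps $[b_{m+1},b_m]$ affinely onto $[q_{m+1},b_m]$,

\noindent - $\theta_m(p)=p$ if $p\geq b_m$.\smallskip

\noindent This defines an ordered situation $\theta$. We put $\mathbb{H}^I:=\A^I_\theta$ and $\mathbb{H}:=\A_\theta$.

\begin{lem} If $I,J\subseteq\omega$ and $I\cap J$ is finite, then $s(\mathbb{H}^I)$ and $s(\mathbb{H}^J)$ are incompatible.\end{lem}

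\pf Let $T$ be admissible, and $k,i\in\omega$. Lemma 3.4, applied to the word $k^+(*^+)^i$, gives a rooted walk $w_{k,i}$ in some $\Gamma_n$. Let $M$ be strictly increasing, and $m:=m_k$. We claim that $w_{k,i}$ survives for $(\theta,M)$ if $i\leq m$, and dies if $i=m+1$.

As $m_n>m$, we have $b_{m_n}\in(q_{m+1},b_{m+1}]$, so the first step leads into $(q_m,q_{m+1}]$. The later steps use maps $\theta_{m'}$ with $m'>m$. Such a map sends $(q_l,q_{l+1}]$ onto $(q_{l-1},q_l]$ whenever $0\leq l\leq m$. So after $i\leq m+1$ further steps, the trajectory is in $(q_{m-i},q_{m-i+1}]$. As $q_0=0$, this proves the claim. In particular, $\theta$ is active.

Assume now that $s(\mathbb{H}^I)$ and $s(\mathbb{H}^J)$ are compatible, and let $T$, $M$, $M'$ be given by Theorem 3.5. By the claim, $m_k+1$ is the least $i$ such that $w_{k,i}$ does not survive for $(\theta,M)$, and similarly for $M'$. Thus $M=M'$, and $I\cap J$ is infinite.\eop

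\begin{thm} For $\preceq_c$ and for $\preceq_B$, no minimal member of $\cD$ is below $\mathbb{H}$, and no minimal member of $\cG$ is below $s(\mathbb{H})$. Neither $\cD$ nor $\cG$ has a basis which is an antichain.\end{thm}

\pf Each finite binary sequence is extended by infinitely many $s_k$. So we can choose inductively disjoint sets $I_0,I_1\subseteq\omega$ such that $\{s_k\mid k\in I_\varepsilon\}$ is dense for each $\varepsilon\in 2$.\smallskip

\noindent$\bullet$ Let $(X,A)\in\cD$ be below $\mathbb{H}$, with witness $u$. Theorem 2.5 gives a good tree $T$ and a witness $h$ for $\G_T\preceq_c(X,A)$ such that $u\circ h$ is $M$-regular for some $M$. Put $G_\varepsilon:=\G_T^{I_\varepsilon}$ and $J_\varepsilon:=\{m_k\mid k\in I_\varepsilon\}$. By Lemma 2.3, $G_\varepsilon\in\cD$. The maps $h$ and $u\circ h$ show that
$$G_\varepsilon\preceq_c(X,A),\qquad G_\varepsilon\preceq_B\mathbb{H}^{J_\varepsilon}.$$
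As $J_0\cap J_1=\emptyset$, Lemma 3.8 shows that $s(G_0)$ and $s(G_1)$ are incompatible. If $(X,A)$ were minimal, it would be below both $G_0$ and $G_1$. So it is not minimal.\smallskip

\noindent$\bullet$ Let $(X,B)\in\cG$ be below $s(\mathbb{H})$, with witness $u$. Then $A:=B\cap(u\times u)^{-1}(\mathbb{H})$ satisfies $B=s(A)$, so that $A\in\cD$. By the previous point, $(X,B)$ is $\preceq_c$-above two incompatible members $s(G_0)$ and $s(G_1)$ of $\cG$. So it is not minimal.\smallskip

\noindent$\bullet$ Finally, each element $E$ of an antichain basis is minimal. Indeed, if $E'$ is below $E$, then some element of the basis is below $E'$, and this element must be $E$. Such a basis would therefore provide a minimal member below $\mathbb{H}$, or below $s(\mathbb{H})$.\eop

\noindent{\bf Remark.} Lemma 3.8 gives another proof of Theorem 3.7.(c), which does not use infinitesimals. If $I$ ranges over an almost disjoint family of size $2^{\aleph_0}$, then the graphs $s(\mathbb{H}^I)$ are pairwise incompatible members of $\cG$.

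\section{References.}

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [K-Ma]\ \ A. S. Kechris and A. S. Marks, {\it Descriptive graph combinatorics,} preprint

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1-44

\noindent [Le1]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan,} Fund. Math. 156 (1998), 131-165

\noindent [Le2]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane,} Topology Appl. 154 (2007), 241-262

\noindent [L-Mi]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number,} J. Math. Log. 8 (2008), 121-162

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism,} arXiv:1811.04738

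\noindent [MW]\ \ T. Matos-Wiederhold, {\it A concise proof of the $L_0$ dichotomy,} arXiv:2604.02589

\noindent [Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set theory,} Bull. Symbolic Logic 18 (2012), 554-575

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\end{document}
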